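\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\cP{\mathcal P}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diam}{diam}

\title{\textbf{Effective stability for H\"older perturbations of prevalent Hamiltonians}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perturbation of size $\eps$ moves the actions of an integrable system at speed at most $\eps$. In finite differentiability, the known Nekhoroshev estimates improve on this only when the number of derivatives grows with the number $n$ of degrees of freedom; Bounemoura's theorem on prevalent systems needs more than $n^n$ of them. We remove this restriction. For every integer $k\geq2$, a prevalent integrable Hamiltonian of class $C^k$ is stable during a time $\eps^{-1-a}$ under all perturbations that are small in $C^{1,\beta}$, for any $\beta>0$. The statement is false for $\beta=0$. If $k\geq n+1$, it suffices to add almost any polynomial of degree $n$ to an arbitrary integrable Hamiltonian. This degree is optimal: in particular the linear forms used in earlier statements do not suffice.
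\end{abstract}

\section{Introduction}

\paraga We study Hamiltonians
\[ H(\theta,I)=h(I)+f(\theta,I),\qquad (\theta,I)\in\T^n\times\R^n,\quad n\geq 2, \]
where $f$ has size $\eps$ in a norm at least as strong as the $C^1$ norm. Whatever $h$ is, the equations of motion give
\begin{equation}\label{trivial}
|I(t)-I(0)|\leq\eps|t| .
\end{equation}
Effective stability is the problem of improving on \eqref{trivial} for all solutions at once. We ask how much regularity is needed to gain a power of $\eps$ when $h$ is typical.

\paraga In high regularity the gain is exponential. Nekhoroshev \cite{Nek77} proved that if $H$ is analytic and $h$ is steep, the actions vary by at most $\eps^b$ during a time $\exp(\eps^{-a})$. We refer to \cite{Pos93} and \cite{GCB16} for the exponents, and to \cite{MS02} for Gevrey quasi-convex systems. Steepness is generic among jets of a sufficiently high order, depending on $n$ (see \cite{Bar24}). Niederman \cite{Nie07} showed that a weaker condition involving only rational subspaces, Diophantine steepness, is enough, and he brought in prevalence as the notion of genericity; see also \cite{BN12}. For analytic systems without steepness, Yu and Li \cite{YL26} recently obtained sharp estimates after removing a small set of initial actions.

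\paraga For perturbations of class $C^k$, the results known to us require $k$ to grow with $n$. If $h$ is quasi-convex, Bounemoura \cite{Bou10} obtained the radius $\eps^{1/2n}$ and the time $\eps^{-(k-2)/2n}$. This improves on \eqref{trivial} when $k>2n+1$, and he suggested, after Theorem~2.1 of that paper, that no improvement is possible for $k=2$. If $h$ is analytic and steep with indices $\alpha_i$, Barbieri, Marco and Massetti \cite{BMM22} obtained, for $k\geq n+1$ and up to a logarithm, the time exponent
\[ \frac12+\frac{k-1}{2n\alpha_1\cdots\alpha_{n-2}}, \]
which exceeds $1$ when $k>1+n\alpha_1\cdots\alpha_{n-2}$.

The closest work to ours is \cite{Bou11}, on prevalent Gevrey and $C^k$ Hamiltonians with $k>2n+2$. If $h$ is Diophantine Morse with exponent $\tau\geq2$, its Theorem~2.5 gives a radius of order $\eps^a$ and the time $\eps^{-k^*a}$, where
\[ a=\tfrac13\,(2(n+1)\tau)^{-n},\qquad k^*=\lfloor (k-1)/n\rfloor . \]
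This follows from \eqref{trivial} unless $k>(2(n+1)\tau)^n$.

\paraga Our main result covers every integer $k\geq2$, and the perturbation may be rougher still.

\begin{theorem}\label{intro1}
Let $k\geq2$ be an integer. For a prevalent $h$ of class $C^k$, every $\beta\in(0,1)$, and every perturbation of sufficiently small size $\eps$ in $C^{1,\beta}$, all solutions satisfy
\[ |I(t)-I(0)|\leq\eps^a,\qquad |t|\leq\eps^{-1-a}, \]
where $a>0$ depends only on $n$ and $\beta$. For perturbations small in $C^1$, no such estimate holds for any non-constant $h$.
\end{theorem}

We also prove this estimate for every smooth steep $h$, and for every quasi-convex $h$ of class $C^2$. The second case disproves the suggestion of \cite{Bou10}.

\paraga In \cite{Bou11}, prevalence is derived from a statement quoted there from \cite{Nie07} as Theorem~2.2: for any $h\in C^{2n+2}$ and almost every $\xi$, the function $h(I)-\xi\cdot I$ is Diophantine Morse. This is not correct. For $h=I_1I_2$, subtracting $\xi\cdot I$ only translates the actions. Under the perturbation $-\eps\sin\theta_1$, some solution then runs along the line $I_2=\xi_1$ at speed $\eps$. So Theorem~1.1 of \cite{Bou11} also fails as stated. Its Theorems~2.4 and~2.5, which assume the Diophantine Morse condition, are not affected. The following statement is the correct replacement.

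\begin{theorem}\label{intro2}
Let $h$ be any function of class $C^{n+1}$. For almost every polynomial $P$ of degree at most $n$, the estimate of Theorem~\ref{intro1} holds for $h+P$. If $h$ is Gevrey, then $h+P$ is also exponentially stable under Gevrey perturbations. Both assertions are false for polynomials of degree at most $n-1$.
\end{theorem}

\paraga The classical proofs confine the actions near affine subspaces parallel to the resonance modules. In low regularity this fails, because during a time $1/\eps$ the remainder of a normal form can move the actions much farther than the width of a resonance. Only the direction of the motion remains under control.

We show that a fast solution nevertheless traces what we call a channel. This is a piece of curve, parametrized by a large but possibly totally disconnected set of times, which lies close to a resonance and is almost tangent to its module. The resonance equations can be differentiated along a channel, and so can the equations obtained in this way. After finitely many steps there are more equations than a typical $h$ can satisfy.

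The algebra of this step is that of Boardman's Jacobian extensions \cite{Boa67}, in the form called deflation in computer algebra (see for instance \cite{HMS17}). The selection of times comes from F.~Riesz's rising sun lemma. For $k\leq n$ we prove prevalence with a random multiscale series, as is done for Sobolev spaces in \cite{FJ06}.

\section{Main results}

\paraga Let $\T=\R/2\pi\Z$, $B_R=(-R,R)^n$ and $\mathcal D_R=\T^n\times B_R$. We put $B'=\overline B_{3R/4}$ and $B''=\overline B_{7R/8}$. Norms of vectors are Euclidean, and derivatives of $C^k$ functions are continuous up to the boundary. For $0<\beta<1$, let $|f|_{1,\beta}$ be the sum of $\sup|f|$, $\sup|\nabla f|$ and the $\beta$-H\"older seminorm of $\nabla f$ on $\mathcal D_R$. In this class solutions need not be unique, and our statements concern all maximal solutions.

\begin{definition}
A function $h\in C^2(B_R)$ is $(\beta,a)$-stable if the following holds for all small $\eps>0$. If $|f|_{1,\beta}\leq\eps$, then every solution of $h+f$ with $I(0)\in B_{R/2}$ satisfies
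\[ |I(t)-I(0)|\leq\eps^a,\qquad |t|\leq\eps^{-1-a}. \]
\end{definition}

\paraga A subset of $C^k(B_R)$ is prevalent \cite{HSY92} if it contains a Borel set $\mathcal G$ with the following property: there is a random function $w$, with compactly supported law, such that for each $h$ one has $h+w\in\mathcal G$ almost surely. We write $\cP_d$ for the space of polynomials on $\R^n$ of degree at most $d$, with Lebesgue measure. We call $h$ quasi-convex if $\nabla^2h(I)v\cdot v>0$ whenever $v\neq0$ and $\nabla h(I)\cdot v=0$.

For an integer $K\geq3$, a \emph{$K$-subspace} is a subspace $\Lambda\subseteq\R^n$, possibly $\{0\}$, spanned by integer vectors of norm at most $K$. There are at most $K^{2n^2}$ of them. The orthogonal projections onto $\Lambda$ and $\Lambda^\perp$ are denoted by $\Pi$ and $\Pi^\perp$. We use the following version of Niederman's condition.

\begin{definition}\label{defsteep}
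Let $\tau\geq1$ be an integer. The function $h$ is Diophantine steep with exponent $\tau$ if the following holds for all large $K$. If $Z\subseteq B''$ is compact and connected, has diameter at least $1/K$, and lies in a translate of a $K$-subspace $\Lambda$, then $\max_Z|\Pi\nabla h|>K^{-\tau}$.
\end{definition}

A steep function has this property as soon as $\tau$ exceeds its steepness indices (\cite{GCB16}, \S2.3).

\paraga Here is the precise form of the main result.

\begin{theorem}\label{thmA}
There is $a=a(n,\beta)>0$ such that the following functions are $(\beta,a)$-stable for every $\beta\in(0,1)$:
\begin{itemize}
\item[(i)] a prevalent $h\in C^k(B_R)$, for any integer $k\geq2$;
\item[(ii)] $h+P$, for any $h\in C^{n+1}(B_R)$ and almost every $P\in\cP_n$;
\item[(iii)] any quasi-convex $h\in C^2(B_R)$.
\end{itemize}
The same is true, with $a=a(n,\beta,\tau)$, for
\begin{itemize}
\item[(iv)] any $h\in C^{n(\tau+1)+2}(B_R)$ which is Diophantine steep with exponent $\tau$.
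\end{itemize}
\end{theorem}

For smoother perturbations the gain is proportional to the number of derivatives. We use the Gevrey norm $|f|_{\alpha,L}=\sum_\mu L^{|\mu|\alpha}(\mu!)^{-\alpha}\sup|\partial^\mu f|$, where $\alpha\geq1$ and $L>0$.

\begin{theorem}\label{thmB}
There is $b=b(n)>0$ such that, for $\eps$ small enough and $I(0)\in B_{R/2}$, the bound $|I(t)-I(0)|\leq\eps^b$ holds in the following cases.
\begin{itemize}
\item[(i)] The integrable part is prevalent in $C^k(B_R)$, $k\geq2$, and
\[ |f|_{C^k}\leq\eps,\qquad |t|\leq\eps^{-1-bk}. \]
If $k\geq n+1$, one can take $h+P$ for any $h\in C^k(B_R)$ and almost every $P\in\cP_n$.
\item[(ii)] The integrable part is $h+P$, for any $h$ with $|h|_{\alpha,L}<\infty$ and almost every $P\in\cP_n$, and
\[ |f|_{\alpha,L}\leq\eps,\qquad |t|\leq\exp(\eps^{-b/\alpha}). \]
\end{itemize}
\end{theorem}

For $k$ large with respect to $n$, and in the Gevrey case, the proof of Theorem~\ref{thmB} follows classical lines once Diophantine steepness is established. The other values of $k$ rest on Theorem~\ref{thmA}.

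\paraga The conditions on $\beta$ and on the degree are sharp.

\begin{proposition}\label{sharp}
(i) Let $h\in C^2(B_R)$ be non-constant on $B_{R/2}$. There is $d>0$ such that, for every small $\eps$, some $f$ with $|f|_{C^1}\leq\eps$ has a solution with $I(0)\in B_{R/2}$ and $|I(t)-I(0)|\geq d$ at a time $t\leq1/(d\eps)$.

(ii) Let $h=\sum_{i=1}^{n-1}I_{i+1}I_1^i$. For every small $P\in\cP_{n-1}$ and every $\eps>0$, the Hamiltonian $h+P-\eps\sin\theta_1$ has a solution with $I(0)\in B_{R/2}$ and $I_1(t)=\eps t$.
\end{proposition}

This is proved in the appendix. Theorems~\ref{intro1} and~\ref{intro2} follow from the three statements above.

We do not determine the best exponents. Ours could be computed from the proofs, but they are very small. We also do not know whether a finite-dimensional family can be used in Theorem~\ref{thmA}(i) when $k\leq n$.

\paraga We write $u\lesssim v$ when $u/v$ is bounded by a constant which may depend on the fixed data, including $h$, but not on $\eps$, $f$, $K$ or $\Lambda$. The letter $C$ appears only in exponents. It may change from line to line, and it depends only on $n$ and on the integer $j$ of Section~\ref{defl}. The threshold implicit in ``$K$ large'' may depend on all the fixed data, so multiplicative constants are absorbed into $K^C$.

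If $\nu_1,\dots,\nu_r\in\Z^n$ is a basis of $\Lambda$ with $|\nu_i|\leq K$, then
\begin{equation}\label{cramer}
|\Pi\omega|\leq nK^{n-1}\max_i|\nu_i\cdot\omega|,\qquad\omega\in\R^n .
\end{equation}
Indeed the Gram determinant is at least $1$, so the vectors of the dual basis have norm at most $K^{r-1}$.

\section{Analytical part}

We bound the motion transverse to a subspace $\Lambda$ which contains all the resonances of low order.

\subsection{The H\"older case}

No change of coordinates is needed here. We use the slow time $s=\eps t$ and set $\gamma(s)=I(s/\eps)$, which is $1$-Lipschitz.

\begin{lemma}\label{average}
Let $h\in C^2(B_R)$, $|f|_{1,\beta}\leq\eps\leq1$, $N\geq1$ and $\delta>0$. Assume that $|\nu\cdot\nabla h(\gamma)|\geq\delta$ on $[s,s']$ for all $\nu\in\Z^n\setminus\Lambda$ with $|\nu|\leq N$. Then, uniformly in $N$ and $\delta$,
\[ |\Pi^\perp(\gamma(s')-\gamma(s))|\lesssim\big(N^{-\beta}+\eps^{\beta/3}+N^n\delta^{-1}\eps^{1/3}\big)(s'-s)+\eps^{2/3}. \]
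\end{lemma}

\begin{proof}
Cut $[s/\eps,s'/\eps]$ into windows of length $\eps^{-1/3}$ and one shorter interval, which contributes at most $\eps^{2/3}$. Consider a window, starting at $(\theta_0,I_0)$ at time $0$, and let $\omega_0=\nabla h(I_0)$. On it, $|I-I_0|\leq\eps^{2/3}$ and $|\theta-\theta_0-t\omega_0|\lesssim\eps^{1/3}$.

Let $g$ be the convolution of $f(\cdot,I_0)$ with the product of $n$ Fej\'er kernels of degree $\lfloor N/n\rfloor$. Since $\beta<1$, we have $|\nabla g-\partial_\theta f(\cdot,I_0)|\lesssim\eps N^{-\beta}$. Hence
\[ |\dot I(t)+\nabla g(\theta_0+t\omega_0)|\lesssim\eps\,(N^{-\beta}+\eps^{\beta/3}). \]
The Fourier coefficient of $\nabla g$ of index $\nu$ is a multiple of $\nu$, has norm at most $\eps$, and vanishes if $|\nu|>N$. The projection $\Pi^\perp$ removes the harmonics in $\Lambda$. Each of the others has an integral over the window bounded by $2\eps/\delta$. It remains to sum over the windows, whose number is at most $(s'-s)\eps^{-2/3}$.
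\end{proof}

\subsection{The $C^k$ and Gevrey cases}

This subsection is used only for Theorem~\ref{thmB}. As in \cite{BMM22}, we combine an analytic approximation with the Normal Form Lemma of \cite{Pos93}, which we recall. For $D\subseteq\R^n$, let $V_{\rho,\sigma}$ be the complex neighbourhood of $\T^n\times D$ of width $\rho$ in the actions and $\sigma$ in the angles. Put $\|f\|_{\rho,\sigma}=\sup_I\sum_\nu|f_\nu(I)|e^{\sigma|\nu|_1}$.

\begin{lemma}[P\"oschel]\label{poschel}
There is $c_0=c_0(n)>0$ with the following property. Let $h$ and $f$ be real analytic on $V_{\rho,\sigma}$, with $\|\nabla^2h\|\leq M$ and $\|f\|_{\rho,\sigma}\leq E$. Assume that $|\nu\cdot\nabla h|\geq\delta$ on $D$ for all $\nu\in\Z^n\setminus\Lambda$ with $|\nu|_1\leq K$, and that
\[ \rho\leq c_0\delta/(MK),\qquad E\leq c_0\delta\rho/K,\qquad K\sigma\geq6 . \]
Then there is a real analytic symplectic change of coordinates $\Psi:V_{\rho/2,\sigma/6}\to V_{\rho,\sigma}$, moving the actions by at most $KE/(c_0\delta)$, such that $(h+f)\circ\Psi=h+g+f_*$. Here $g$ has only harmonics in $\Lambda$, and $\|f_*\|_{\rho/2,\sigma/6}\leq Ee^{-K\sigma/6}$.
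\end{lemma}

In the $C^k$ case we assume $k\geq2n+3$, $h\in C^k$ and $|f|_{C^k}\leq\eps$, and we set $t_N=\eps N^{k-2n-2}$. In the Gevrey case we assume $\alpha>1$, $|h|_{\alpha,L}<\infty$ and $|f|_{\alpha,L}\leq\eps$, and we set $t_N=\eps\exp(N^{1/2\alpha})$.

\begin{lemma}\label{confine}
Let $N\leq\eps^{-1/100}$ be a large integer with $t_N\geq1$, and let $\delta=\eps^{1/4}$. Let $J$ be a time interval of length at most $t_N$ on which $I(t)\in B'$ and $|\nu\cdot\nabla h(I(t))|\geq2\delta$ for all $\nu\in\Z^n\setminus\Lambda$ with $|\nu|\leq N^2$. Then $\diam\Pi^\perp I(J)\leq\delta$.
\end{lemma}

\begin{proof}
Multiply $h$ and $f$ by a smooth (resp.\ Gevrey) cut-off, supported in $B_R$ and equal to $1$ on $B''$, and extend them periodically in $I$. Let $h_N$ and $f_N$ be their Fourier sums of order $N$ in all the variables. The Fourier coefficients of order $p$ decay like $p^{-k}$ (resp.\ like $\exp(-c_1p^{1/\alpha})$ with $c_1>0$). Hence $\|\nabla^2h_N\|\lesssim1$ on the complex neighbourhood of width $1/N$, and $\|f_N\|_{1/N,1/N}\lesssim\eps$. Moreover, on $\T^n\times B''$,
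\[ |h-h_N|_{C^1}+|f-f_N|_{C^1}+e^{-N/6}\leq\eps/t_N\leq\eps . \]
So Lemma~\ref{poschel} applies to $h_N+f_N$ with $D=I(J)$, $K=N^2$, $\sigma=1/N$ and $\rho=\eps^{1/3}$.

The map $\Psi$ moves the actions by less than $\rho/8$, so the image of the real domain contains $\T^n\times D$. Along the curve $(\tilde\theta,\tilde I)=\Psi^{-1}(\theta,I)$, Cauchy's estimates give $\|D\Psi\|\lesssim1/\rho$. The inverse of a symplectic matrix has the same norm as the matrix. Hence this curve solves the equations of $h_N+g+f_*$ up to an error $\lesssim\eps/(\rho t_N)$. Since $\Pi^\perp\partial_\theta g=0$, the speed of $\Pi^\perp\tilde I$ is $\lesssim\eps^{2/3}/t_N$. Therefore $\diam\Pi^\perp I(J)\lesssim\rho+\eps^{2/3}$, which gives the result.
\end{proof}

\section{Geometric part}

Channels are defined in Section~\ref{chan}. In Section~\ref{drift} we show that a function without channels is stable. Section~\ref{defl} produces the equations satisfied along a channel, and Section~\ref{nochan} uses them to exclude channels. The theorems are proved in Section~\ref{proofs}.

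\subsection{Channels}\label{chan}

From now on $c$ belongs to $\{1/2,1/3,1/4,\dots\}$. The next definition is a weak form of Nekhoroshev's superconductivity channels, along which the actions drift at full speed.

\begin{definition}
A $(c,A,K)$-channel of $h$ consists of a $K$-subspace $\Lambda$, a compact set $G\subseteq[0,1]$ of measure $|G|\geq1/K$, and a map $\gamma:G\to B'$ such that, for all $s,s'\in G$,
\begin{gather}
K^{-1}|s-s'|\leq|\gamma(s)-\gamma(s')|\leq|s-s'|,\tag{$C_1$}\label{C1}\\
|\Pi^\perp(\gamma(s)-\gamma(s'))|\leq K|s-s'|^{1+c}+K^{-A},\tag{$C_2$}\label{C2}\\
|\Pi\nabla h(\gamma(s))|\leq K^{-A}.\tag{$C_3$}\label{C3}
\end{gather}
Given a positive function $\cA$, we say that $h$ is $\cA$-free if, for each $c$, it has no $(c,\cA(c),K)$-channel when $K$ is large.
\end{definition}

The functions having a $(c,A,K)$-channel form a closed subset of $C^1(B_R)$. To see this, take Hausdorff limits of the graphs of $\gamma$ and use the upper semicontinuity of $|G|$. So the $\cA$-free functions form a Borel set. The same argument applies to Definition~\ref{defsteep}.

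We shall differentiate along a channel by means of secants. Let $A\geq12/c$ be a multiple of $3$, and put $\ell=K^{-A/3}$. Cut $[0,1]$ into closed intervals $J$ of length $\ell$, and call $J$ \emph{rich} if $|G\cap J|\geq\ell/2K$. The part $G^*$ of $G$ lying in rich intervals has measure at least $1/2K$. For each $s\in G^*$ there is $s'\in G$ with $\ell/4K\leq|s-s'|\leq\ell$. The secant $\xi=\gamma(s')-\gamma(s)$ then satisfies
\begin{equation}\label{secant}
\frac{\ell}{4K^2}\leq|\xi|\leq\ell,\qquad|\Pi^\perp\xi|\leq2K\ell^{1+c}\leq\frac8K|\xi| .
\end{equation}
In particular $\Lambda\neq\{0\}$ if $K>8$.

\subsection{Drifting solutions}\label{drift}

\begin{proposition}\label{criterion}
If $h\in C^2(B_R)$ is $\cA$-free, then it is $(\beta,a)$-stable for every $\beta\in(0,1)$, with $a>0$ depending only on $n$, $\beta$ and $\cA$.
\end{proposition}

\begin{proof}
Let $m=2n^2+3$ and $A_{n+1}=1$. For $r=n,\dots,0$ in turn, put $b_r=A_{r+1}+2$, choose $c_r\leq\beta/b_r$, and choose an integer
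\[ A_r\geq\max\{b_r,\ n+m\cA(c_r)\}. \]
Set
\[ a=\frac1{9(n+2)A_0},\qquad Q_0=\lfloor\eps^{-3a}\rfloor,\qquad Q_*=Q_0^{A_0}, \]
so that $\eps^{1/3}\leq Q_*^{-n-2}$. We claim that, for small $\eps$, a solution with $\gamma([0,s_*])\subseteq B'$ and $s_*\leq1$ satisfies
\begin{equation}\label{claim}
|\gamma(s_*)-\gamma(0)|<2/Q_0 .
\end{equation}
Granting this, the drift during a slow time $\eps^{-a}$ is at most $2(\eps^{-a}+1)/Q_0\leq\eps^a$, as long as the actions stay in $B'$. Starting from $B_{R/2}$, they therefore do stay in $B'$. Negative times are treated by changing $H$ into $-H$. So it suffices to prove the claim. Suppose that \eqref{claim} fails.

\medskip
\emph{Step 1: record times.} Let $e$ be the unit vector along $\gamma(s_*)-\gamma(0)$, and let $\phi(s)=e\cdot\gamma(s)-s/Q_0$. Let $G_0$ be the compact set of those $s\in[0,s_*]$ for which $\phi(s)=\max_{[0,s]}\phi$. On $G_0$ the function $\phi$ is non-decreasing and $1$-Lipschitz. The set $\phi(G_0)$ contains $[\phi(0),\phi(s_*)]$, which has length at least $1/Q_0$. Hence
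\begin{equation}\label{record}
|G_0|\geq1/Q_0,\qquad|\gamma(s)-\gamma(s')|\geq|s-s'|/Q_0\quad(s,s'\in G_0).
\end{equation}

\emph{Step 2: choice of a resonance.} Write $\omega(s)=\nabla h(\gamma(s))$. Let $Q\geq Q_0$ be an integer and $\Lambda$ a subspace of dimension $r$. We say that $(Q,\Lambda)$ is a \emph{type} of $s$ if $Q^{A_r}\leq Q_*$ and $\Lambda$ has a basis of integer vectors $\nu_i$ with
\[ |\nu_i|\leq Q,\qquad|\nu_i\cdot\omega(s)|\leq Q^{-A_r}. \]
The type is \emph{final} if, for every integer $N\geq Q$ with $N^{A_{r+1}}\leq Q^{A_r}$,
\begin{equation}\label{final}
|\nu\cdot\omega(s)|>N^{-A_{r+1}}\quad\text{for all }\nu\in\Z^n\setminus\Lambda\text{ with }|\nu|\leq N .
\end{equation}
Every $s$ has the type $(Q_0,\{0\})$. If \eqref{final} fails for some $N$ and $\nu$, then $(N,\Lambda+\R\nu)$ is again a type of $s$. The dimension cannot increase more than $n$ times, so every $s$ has a final type.

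For a given $Q$ there are at most $Q^{2n^2}$ types, and
\[ \sum_{Q\geq Q_0}Q^{2n^2}Q^{-m}<1/Q_0\leq|G_0| . \]
Hence some $(Q,\Lambda)$ is a final type for all the points of a compact set $G\subseteq G_0$ with $|G|\geq Q^{-m}$. Let $r=\dim\Lambda$.

\medskip
\emph{Step 3: transverse flatness.} Let $s<s'$ be in $G$, and let $\ell=s'-s$. We show that
\begin{equation}\label{flat}
|\Pi^\perp(\gamma(s')-\gamma(s))|\leq Q\ell^{1+c_r}+Q^{-A_r}.
\end{equation}
If $\ell\leq Q^{-A_r}$ or $\ell\geq Q^{-b_r}$, the right-hand side is at least $\ell$, and there is nothing to prove. Otherwise let $N=\lfloor\ell^{-1/b_r}\rfloor$. Then
\[ N\geq Q,\qquad N^{A_{r+1}+2}\leq1/\ell\leq Q^{A_r}\leq Q_* , \]
so \eqref{final} holds at $s$. For $|\nu|\leq N$, the variation of $\nu\cdot\omega$ on $[s,s']$ is $\lesssim N\ell\leq N^{-A_{r+1}-1}$. Thus Lemma~\ref{average} applies with $\delta=\frac12N^{-A_{r+1}}$. From $\eps^{1/3}\leq Q_*^{-n-2}$ we get
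\[ \eps^{\beta/3}\leq N^{-\beta},\qquad N^n\delta^{-1}\eps^{1/3}\leq2N^{-\beta},\qquad\eps^{2/3}\leq N^{-\beta}\ell . \]
So the left-hand side of \eqref{flat} is $\lesssim N^{-\beta}\ell\lesssim\ell^{1+c_r}$. This proves \eqref{flat}, since $Q$ is large.

\medskip
Finally, \eqref{cramer} gives $|\Pi\omega|\leq Q^{n-A_r}$ on $G$. With \eqref{record} and \eqref{flat}, this shows that $(\Lambda,G,\gamma)$ is a $(c_r,\cA(c_r),Q^m)$-channel. As $Q\geq Q_0$, this is impossible for small $\eps$.
\end{proof}

\subsection{Deflation}\label{defl}

\paraga For each subspace $\Lambda$ of dimension $r\geq1$ we fix orthonormal coordinates $I=(x,y)\in\Lambda\times\Lambda^\perp$. Introduce variables $u_\mu$, for $\mu\in\N^r$ with $|\mu|\geq1$. If $F$ is a rational function of these variables, $F[h]$ denotes the function of $I$ obtained by substituting $\partial_x^\mu h$ for $u_\mu$. We say that $F$ has order $\leq j$ if it involves only the $u_\mu$ with $|\mu|\leq j$. For such an $F$, define
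\[ D_lF=\sum_\mu u_{\mu+e_l}\frac{\partial F}{\partial u_\mu},\qquad \sym_jF=\sum_{|\mu|=j}\zeta^\mu\frac{\partial F}{\partial u_\mu}. \]
The symbol $\sym_jF$ is a polynomial in $\zeta\in\R^r$. We measure it by the Euclidean norm $\|\cdot\|$ of its coefficients. One has
\[ (D_lF)[h]=\partial_{x_l}(F[h]),\qquad\sym_{j+1}D_lF=\zeta_l\sym_jF . \]

A \emph{deflation of length $j$} is a sequence of finite sets $\cF_1\subseteq\dots\subseteq\cF_j$ of rational functions, together with the choices made in the following construction. Start with $\cF_1=\{u_{e_1},\dots,u_{e_r}\}$ and $S_0=T_0=\emptyset$. For $1\leq i<j$, choose sets
\[ S_{i-1}\subseteq S_i\subseteq\cF_i,\qquad T_{i-1}\subseteq T_i\subsetneq\{1,\dots,r\},\qquad|S_i|=|T_i|, \]
such that the \emph{pivot} $\Delta_i=\det(D_lF)_{F\in S_i,\,l\in T_i}$ is not identically zero. An empty determinant equals $1$. For $l\notin T_i$, let
\[ X_{i,l}=D_l+\sum_{l'\in T_i}v_{l,l'}D_{l'} \]
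be the unique derivation of this form which annihilates $S_i$. Then put
\[ \cF_{i+1}=\cF_i\cup\{X_{i,l}F\;:\;F\in\cF_i,\ l\notin T_i\}. \]
For $F\in\cF_i\setminus S_i$, the function $X_{i,l}F$ is a Schur complement. Up to sign, it is the minor with rows $S_i\cup\{F\}$ and columns $T_i\cup\{l\}$, divided by $\Delta_i$.

The elements of $\cF_i$ have order $\leq i$. The pivot $\Delta_i$ and the coefficients of $X_{i,l}$ have order $\leq i+1$. All these functions are polynomials in the $u_\mu$ and in the inverses of the pivots introduced before them. There are finitely many deflations of a given length, so we have the following bounds.

\begin{itemize}
\item[$(M)$] Let $u$ lie in a fixed bounded set, with all pivots at least $1/2K$ in modulus, and let $K$ be large. Then on the ball of radius $K^{-C}$ around $u$ the pivots are at least $1/4K$ in modulus, and all the functions above are bounded by $K^C$, together with their first and second derivatives.
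\end{itemize}

In particular, let $F$ be one of these functions, of order $\leq i$, and let $h\in C^{j+1}\cap C^{i+p}$ with $p\leq2$. Then $F[h]$ has $C^p$ norm at most $K^C$ on a ball of radius $K^{-C}$ around any point of $B''$ where the pivots are at least $1/2K$ in modulus.

\paraga Each step of a deflation gives new conditions on the derivatives of highest order.

\begin{lemma}\label{symbol}
Consider a deflation of length $j$ and a point $u$ where no pivot vanishes. There is a set $E\subseteq\cF_j$ with $r-|T_{j-1}|\geq1$ elements such that, at $u$,
\[ \Big\|\sum_{F\in E}\lambda_F\sym_jF\Big\|\geq\vartheta_j|\lambda|,\qquad\lambda\in\R^E, \]
where $\vartheta_j>0$ depends only on $n$ and $j$.
\end{lemma}

\begin{proof}
For $j=1$ take $E=\cF_1$, whose symbols are the $\zeta_l$. Now consider a deflation of length $j+1$, and let $E\subseteq\cF_j$ be given by induction. Let $W$ be the span of the symbols $\sym_jF'$ with $F'\in S_j$. These vanish for $F'\in S_{j-1}$, so
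\[ \dim W\leq|T_j|-|T_{j-1}|<|E| . \]
Hence some combination $\sum_E\lambda_F\sym_jF$ with $|\lambda|=1$ is orthogonal to $W$. It follows that there is $F\in E$ whose symbol is at distance at least $\vartheta_j/\sqrt n$ from $W$.

Write $S=S_j$, seen as a column of functions, and $T=T_j$. In matrix notation,
\[ X_{j,l}F=D_lF-D_TF\,(D_TS)^{-1}D_lS,\qquad v_l=-(D_TS)^{-1}D_lS . \]
Put $\psi=D_TF\,(D_TS)^{-1}$. The operator $\sym_{j+1}$ obeys the Leibniz rule, and so
\[ \sym_{j+1}X_{j,l}F=\Big(\zeta_l+\sum_{l'\in T}v_{l,l'}\zeta_{l'}\Big)\big(\sym_jF-\psi\cdot\sym_jS\big). \]
The second factor does not depend on $l$ and has norm at least $\vartheta_j/\sqrt n$. A combination of the first factors, with coefficients $(\lambda_l)_{l\notin T}$, has norm at least $|\lambda|$. By compactness, the ratio $\|pq\|/(\|p\|\|q\|)$ has a positive lower bound on non-zero polynomials of bounded degree. So the set $\{X_{j,l}F:l\notin T\}$ has the required property.
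\end{proof}

\paraga We say that a $(c,A,K)$-channel has \emph{depth $j$} if $\Lambda\neq\{0\}$ and there is a deflation of length $j$ such that, on $\gamma(G)$,
\[ |\Delta_i[h]|\geq1/K\quad(1\leq i<j),\qquad|F[h]|\leq K^{-A}\quad(F\in\cF_j). \]

\begin{proposition}\label{deepen}
For each $c$ and all integers $j,A'\geq1$, there is an integer $A=A(n,c,j,A')$ with the following property. If $h\in C^{j+1}(B_R)$ has $(c,A,K)$-channels for arbitrarily large $K$, then it has $(c,A',K)$-channels of depth $j$ for arbitrarily large $K$.
\end{proposition}

\begin{proof}
The case $j=1$ follows from \eqref{C3} and \eqref{secant}. For the induction, let $h\in C^{j+2}$ have a $(c,A,K)$-channel of depth $j$. We show that, if $A$ is large in terms of $n,c,j,A'$ and $K$ is large, then $h$ has a $(c,A',K')$-channel of depth $j+1$ with $K'\geq K$.

Take for $A$ a multiple of $3$. Let $\ell=K^{-A/3}$, let $s\in G^*$, and let $\xi$ be a secant as in \eqref{secant}. For $F\in\cF_j$, Taylor's formula and $(M)$ give
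\[ |\nabla(F[h])(\gamma(s))\cdot\xi|\leq2\ell^3+K^C\ell^2 . \]
By \eqref{secant}, the matrix $\big((D_lF)[h](\gamma(s))\big)_{F\in\cF_j,\,l\leq r}$ therefore sends the unit vector $\Pi\xi/|\Pi\xi|$ to a vector of norm at most $K^C\ell^c$. Its entries are at most $K^C$, so all its minors of size $r$ are at most $K^{C-cA/3}$ in modulus.

Put $m_p=2(A'+1)^p$, and take $A$ so large that $cA/3>C+m_n$ and $A\geq A'm_n$. Let $p$ be the largest integer for which some minor of size $p$, with rows $S\supseteq S_{j-1}$ and columns $T\supseteq T_{j-1}$, has modulus at least $K^{-m_p}$. The size $|T_{j-1}|$ has this property and the size $r$ does not. So $p$ exists and $p<r$. Extend the deflation by $S_j=S$ and $T_j=T$. By the maximality of $p$, at the point $\gamma(s)$ we have
\[ |\Delta_j[h]|\geq K^{-m_p},\qquad|(X_{j,l}F)[h]|\leq K^{m_p-m_{p+1}}=K^{-A'm_p} \]
for all $F\in\cF_j$ and $l\notin T_j$.

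The number of possible pairs $(S,T)$ is bounded. So one pair serves for all $s$ in a compact subset of $G^*$ of measure at least $K^{-2}$. The restriction of $\gamma$ to this subset is the required channel, with $K'=K^{m_p}$.
\end{proof}

\subsection{Hamiltonians without channels}\label{nochan}

By Proposition~\ref{deepen}, to prove that $h\in C^{j+1}$ is $\cA$-free for some $\cA$, it is enough to find, for each $c$, an integer $A$ such that $h$ has no $(c,A,K)$-channel of depth $j$ when $K$ is large. The function $\cA$ then depends only on $n$, $j$ and these integers. The first two lemmas below do this with the Borel--Cantelli lemma.

\begin{lemma}\label{polyprobe}
There is a function $\cA$, depending only on $n$, such that $h+P$ is $\cA$-free for any $h\in C^{n+1}(B_R)$ and almost every $P\in\cP_n$.
\end{lemma}

\begin{proof}
Let $P$ be uniformly distributed in an arbitrary ball of $\cP_n$. Fix $\Lambda$ and a deflation of length $n$. For each $I\in B_R$, the random vector
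\[ u(I)=\big(\partial_x^\mu(h+P)(I)\big)_{1\leq|\mu|\leq n} \]
lies in a fixed cube and has a bounded density, uniformly in $I$ and $\Lambda$. Let $Z_\delta$ be the part of this cube where no pivot vanishes and $|F|\leq\delta$ for all $F\in\cF_n$.

We claim that $Z_\delta$ has volume $\lesssim\delta^n$. Let $1\leq i\leq n$, and fix the variables of order less than $i$. Consider the values of the variables of order $i$ for which $\Delta_1,\dots,\Delta_{i-1}$ do not vanish and $|F|\leq\delta$ for all $F\in\cF_i$. By Lemma~\ref{symbol}, they are covered by finitely many sets
\[ \{|F|\leq\delta,\ |\partial F/\partial u_\mu|\geq\vartheta\},\qquad F\in\cF_i,\quad|\mu|=i, \]
where $\vartheta=\vartheta(n)>0$. Since $F$ is rational, such a set meets each line parallel to the $u_\mu$-axis in a bounded number of intervals. Each of these has length at most $2\delta/\vartheta$. So the values considered form a set of measure $\lesssim\delta$. Integrating successively for $i=n,\dots,1$ proves the claim.

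Hence the set $Y=\{I\in B_R:u(I)\in Z_\delta\}$ has expected volume $\lesssim\delta^n$.

Suppose that $h+P$ has a $(c,A,K)$-channel of depth $n$ with this subspace and this deflation, where $A$ is large. Let $\eta=K^{-A}$. By $(M)$, if $\delta=K^C\eta$, then $Y$ contains the $\eta$-neighbourhood of $\gamma(G)$. The set $G$ contains at least $1/(4K^2\eta)$ points at mutual distances at least $2K\eta$. By \eqref{C1}, their images are the centres of disjoint open balls of radius $\eta$. So $Y$ has volume at least $K^{-3}\eta^{n-1}$.

By Markov's inequality this has probability at most $K^C\eta$. Summing over the $K$-subspaces and the deflations gives the bound $K^{C-A}$. It is summable in $K$ for a suitable $A=A(n)$.
\end{proof}

If $h$ is only of class $C^k$ with $k\leq n$, we cannot go beyond depth $k-1$, and there are too few equations at a single point. We use many points instead, and a perturbation whose derivatives of order $k-1$ fluctuate independently at these points.

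Let $\chi$ be smooth, equal to $1$ on $[-1,1]^n$ and supported in $[-2,2]^n$. Let $P_{m,z}$, for $m\geq1$ and $z\in\Z^n$, be independent and uniformly distributed in the unit ball of $\cP_{k-1}$. Define
\[ w=\sum_{m\geq1}w_m,\qquad w_m(I)=m^{-2}\,2^{-mk}\sum_{z\in\Z^n}(\chi P_{m,z})(2^mI-z). \]
We have $|w_m|_{C^i}\lesssim m^{-2}2^{-m(k-i)}$ for $i\leq k$. So $w\in C^k(B_R)$ depends continuously on the $P_{m,z}$ in the product topology, and its law has compact support.

\begin{lemma}\label{roughprobe}
Let $k\geq2$. There is a function $\cA$, depending only on $n$ and $k$, such that $h+w$ is almost surely $\cA$-free for any $h\in C^k(B_R)$.
\end{lemma}

\begin{proof}
Fix $c$. Let $A$ be a large multiple of $3$ and $p$ a large integer, both chosen at the end. Put
\[ \ell=K^{-A/3},\qquad\eta=\ell^{1+c}\geq\ell^2 . \]
Choose $m$ with $\ell K^{-4}\leq2^{-m}<2\ell K^{-4}$. For large $K$ we have $m^2\leq K$. The derivatives of $w_m$ of order $k-1$ are then at most $\ell$, and those of lower order are at most $\ell^2$. Let $g=h+w$ and $g_0=g-w_m$. All probabilities below are conditional on $g_0$.

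Fix $\Lambda$ and a deflation of length $k-1$. Write $S=S_{k-2}$, $T=T_{k-2}$ and $\kappa=r-|T|$. Fix also a point $I_0$ in an $\eta$-net of $B'$ with at most $\ell^{-2n}$ elements. Let $D$ be the disc of radius $2\ell$ around $I_0$ in $I_0+\Lambda$. Put $\delta=K^{C_1}\eta$, where $C_1=C_1(n,k)$ is determined in Step~2, and define
\begin{align*}
U&=\{I\in D:\ |\Delta_i[g_0](I)|\geq1/2K\ \ (1\leq i\leq k-2),\quad|F[g_0](I)|\leq\delta\ \ (F\in S)\},\\
V&=\{I\in U:\ |F[g](I)|\leq\delta\ \ (F\in\cF_{k-1})\}.
\end{align*}
Let $Y\subseteq V^p$ be the set of $p$-tuples whose points are at mutual distances at least $\ell K^{-3}$. Volumes are taken in $I_0+\Lambda$ and in its $p$-th power.

\medskip
\emph{Step 1: the expected volume of $Y$ is at most $(K^C\eta^r)^p$.} The set $U$ depends only on $g_0$. The functions of $S$ have order $\leq k-2$. By $(M)$, if $U$ is not empty, the map $S[g_0]$ has $C^2$ norm at most $K^C$ on $D$. At points of $U$, its Jacobian matrix in the variables $(x_l)_{l\in T}$ has an inverse of norm at most $K^C$. So if two points of $U$ at distance $d\leq4\ell$ differ only in these variables, then
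\[ 2n\delta\geq K^{-C}d-K^Cd^2\geq\tfrac12K^{-C}d . \]
It follows that $U$ has volume at most $K^C\ell^\kappa\eta^{r-\kappa}$.

Let $I\in U$. Let $E$ be the set of $\kappa$ functions given by Lemma~\ref{symbol} at $u=(\partial_x^\mu g_0(I))$. For $F\in E$, Taylor's formula gives
\[ \Big|F[g](I)-F[g_0](I)-\sum_{|\mu|=k-1}\frac{\partial F}{\partial u_\mu}(u)\,\partial_x^\mu w_m(I)\Big|\leq K^C\ell^2 . \]
So, if $I\in V$, the vector $(\partial_x^\mu w_m(I))_{|\mu|=k-1}$ is within $K^C\eta$ of an affine subspace of codimension $\kappa$ determined by $g_0$ and $I$.

Let $z\in\Z^n$ be nearest to $2^mI$, and fix all the $P_{m,z'}$ with $z'\neq z$. This vector is then a constant plus $m^{-2}2^{-m}(\partial_x^\mu P_{m,z})_{|\mu|=k-1}$. The vector $(\partial_x^\mu P_{m,z})$ is bounded and has a bounded density, and $m^{-2}2^{-m}\geq\ell K^{-5}$. Hence $I\in V$ with probability at most $K^C(\eta/\ell)^\kappa$.

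For points at mutual distances at least $\ell K^{-3}\geq K2^{-m-1}$, these events involve disjoint sets of polynomials $P_{m,z}$, so they are independent. Integrating over $U^p$ proves the bound.

\medskip
\emph{Step 2: a channel makes $Y$ large.} Suppose that $g$ has a $(c,A,K)$-channel of depth $k-1$ with this subspace and this deflation. Take a rich interval $J$, and choose $I_0$ within $\eta$ of $\gamma(G\cap J)$. Let $\bar\gamma(s)$ be the orthogonal projection of $\gamma(s)$ onto $I_0+\Lambda$. By \eqref{C2}, $|\bar\gamma(s)-\gamma(s)|\leq2K\eta$ for $s\in G\cap J$.

Near $\gamma(s)$, the functions $F[g]$ and $\Delta_i[g]$ are $K^C$-Lipschitz. Replacing $g$ by $g_0$ changes the pivots by at most $K^C\ell$, and the functions of $S$ by at most $K^C\ell^2$. So, for a suitable $C_1$, the set $V$ contains the disc $D_s$ of radius $\eta$ around $\bar\gamma(s)$.

Let $\Sigma$ be a maximal $K^3\eta$-separated subset of $G\cap J$. It has at least $\ell/(4K^4\eta)$ elements. For distinct $s,s'\in\Sigma$, condition \eqref{C1} gives $|\bar\gamma(s)-\bar\gamma(s')|\geq|s-s'|/2K$. Thus the discs $D_s$, $s\in\Sigma$, are disjoint. Two of them are at distance at least $\ell K^{-3}$ as soon as $|s-s'|\geq4\ell K^{-2}$.

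For a given $s$, the last condition excludes at most $1+8\ell/(K^5\eta)$ elements of $\Sigma$. This is less than $|\Sigma|/2p$ for large $K$. Hence $Y$ contains at least $(|\Sigma|/2)^p$ disjoint products of discs, and its volume is at least $(K^{-C}\ell\eta^{r-1})^p$.

\medskip
\emph{Step 3: conclusion.} Apply Markov's inequality, and sum over $I_0$, $\Lambda$ and the deflations. The probability that $g$ has a $(c,A,K)$-channel of depth $k-1$ is at most
\[ K^C\ell^{-2n}(K^C\ell^c)^p, \]
where $C$ depends neither on $A$ nor on $p$. Take $A=A(n,k,c)$ so large that $K^C\leq\ell^{-c/2}$, and take $p=(4n+4)/c$. The bound is then at most $\ell\leq K^{-2}$, which is summable.
\end{proof}

\begin{lemma}\label{deterministic}
The functions in items (iii) and (iv) of Theorem~\ref{thmA} are $\cA$-free. In the first case one can take $\cA(c)=12/c$. In the second, $\cA$ depends only on $n$ and $\tau$.
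\end{lemma}

\begin{proof}
Let $h$ be quasi-convex, and suppose that it has $(c,12/c,K)$-channels with $K\to\infty$. Take a secant $\xi=\gamma(s')-\gamma(s)$ as in \eqref{secant}. By \eqref{secant} and \eqref{C3},
\[ \nabla h(\gamma(s))\cdot\xi=o(|\xi|),\qquad\big(\nabla h(\gamma(s'))-\nabla h(\gamma(s))\big)\cdot\xi=o(|\xi|^2). \]
A limit point $(I,v)$ of $(\gamma(s),\xi/|\xi|)$ satisfies $\nabla h(I)\cdot v=0$ and $\nabla^2h(I)v\cdot v=0$. This is a contradiction.

Now let $h$ be as in (iv). Put $q=\tau+1$ and $j=nq+1$, so that $h\in C^{j+1}$. Consider a $(c,A,K)$-channel of depth $j$. The non-decreasing sequence $|T_1|,\dots,|T_{nq}|$ takes at most $n$ values. So the pair $(S_i,T_i)$ is the same for $q$ consecutive indices. Let $i$ be the first of them, and let $X=X_{i,l}$ for some $l\notin T_i$. Then
\[ X^pF\in\cF_j\qquad(F\in\cF_1,\ 0\leq p\leq q). \]

Evaluating the coefficients of $X$ on $h$ gives a $C^1$ vector field parallel to $\Lambda$, whose $x_l$-component is $1$. By $(M)$, there is an integer $C_0=C_0(n,\tau)$ such that this field and the functions $(X^qF)[h]$ are bounded by $K^{C_0}$ within distance $K^{-C_0}$ of $\gamma(G)$. Put $m=2C_0+2$, $\ell=K^{-m}$ and $A=mq$.

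Follow the vector field during a time $\ell$, starting from a point of $\gamma(G)$. We obtain an arc of diameter at least $\ell$ in a translate of $\Lambda$. The $p$-th derivative of $F[h]$ along it is $(X^pF)[h]$. So Taylor's formula gives, on the arc,
\[ |\Pi\nabla h|\leq\sqrt n\,(3K^{-A}+K^{C_0}\ell^q)\leq\ell^\tau . \]
For large $K$ this contradicts Definition~\ref{defsteep}, applied with the integer $K^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA} and Theorem~\ref{thmB}}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Proposition~\ref{criterion}, item (ii) follows from Lemma~\ref{polyprobe}, and items (iii) and (iv) follow from Lemma~\ref{deterministic}. For item (i), recall that the $\cA$-free functions form a Borel set. We use Lemma~\ref{roughprobe} if $2\leq k\leq n$, and Lemma~\ref{polyprobe} if $k\geq n+1$. Only finitely many functions $\cA$ occur, so $a$ can be chosen independent of $k$.
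\end{proof}

For Theorem~\ref{thmB} we need one more lemma.

\begin{lemma}\label{steep}
There is $\tau=\tau(n)$ such that $h+P$ is Diophantine steep with exponent $\tau$, for any $h\in C^2(B_R)$ and almost every $P\in\cP_n$.
\end{lemma}

\begin{proof}
Let $P$ be uniformly distributed in a ball of $\cP_n$, and put $\eta=K^{-\tau}$. Fix $\Lambda$ of dimension $r\geq1$, and one of its coordinates, say $x_1$. Consider the configurations $(y,x^1,\dots,x^n)$ such that the points $(x^i,y)$ lie in $B_R$ and the numbers $x^i_1$ are $K^{-2}$-separated. Let $Y$ be the set of those configurations for which $|\nabla_x(h+P)(x^i,y)|\leq K\eta$ for all $i$.

For each configuration, the linear map $P\mapsto(\nabla_xP(x^i,y))_i\in\R^{nr}$ has a right inverse of norm at most $K^C$. Indeed, take
\[ P=p_1(x_1)+\sum_{l\geq2}x_l\,p_l(x_1), \]
and determine first $p_2,\dots,p_r$ and then $p_1'$ by Lagrange interpolation in degree $n-1$. So the expected volume of $Y$ is at most $K^C\eta^{nr}$.

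Suppose that a set $Z$ violates Definition~\ref{defsteep}. Then some coordinate, which we may take to be $x_1$, maps $Z$ onto an interval of length at least $1/nK$. Choose $n$ separated values of $x_1$ in this interval, and points of $Z$ above them. We stay in $Y$ if we move the other coordinates of each $x^i$, and the common coordinate $y$, by at most $\eta$. Hence $Y$ has volume at least
\[ K^{-C}\eta^{n(r-1)+n-r}=K^{-C}\eta^{nr-r}. \]
This has probability at most $K^C\eta^r$. The sum over the subspaces and their coordinates is at most $K^{C-\tau}$, which is summable in $K$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\tau$ be given by Lemma~\ref{steep}, and put
\[ b_0=\tfrac1{100}(\tau+n+1)^{-n-1},\qquad k_0=4n+5+4/b_0 . \]
For $2\leq k<k_0$ we have $|f|_{1,1/2}\lesssim|f|_{C^k}$. The result then follows from Theorem~\ref{thmA}, provided that $b\leq a(n,1/2)/2k_0$.

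Now let $k\geq k_0$, or let the system be Gevrey with $\alpha>1$. By Lemma~\ref{steep}, we may assume that the integrable part, still denoted by $h$, is Diophantine steep with exponent $\tau$. Set
\[ N=\lfloor\eps^{-b_0}\rfloor,\qquad K=N^2,\qquad\delta=\eps^{1/4},\qquad d_i=K^{-(\tau+n+1)^i}, \]
so that $\delta\leq d_{n+1}$. For small $\eps$, the time $t_N$ of Lemma~\ref{confine} is at least $\eps^{-1-b_0k/2}$ (resp.\ $\exp(\eps^{-b_0/3\alpha})$). We show, by Nekhoroshev's descent on the multiplicity of resonances, that the actions move by less than $d_0\leq\eps^{b_0}$ during this time.

If not, there is a compact interval $J_0$ of length at most $t_N$ with $I(J_0)\subseteq B'$ and $\diam I(J_0)=d_0$. For a compact interval $J\subseteq J_0$, let $\Lambda(J)$ be spanned by the $\nu\in\Z^n$ such that $|\nu|\leq K$ and $\min_J|\nu\cdot\nabla h(I)|<2\delta$.

Suppose that $\diam I(J_i)=d_i$ for some $i\leq n$, and let $\Lambda=\Lambda(J_i)$. By Lemma~\ref{confine}, the set $I(J_i)$ is within $\delta$ of its projection onto a translate of $\Lambda$. This projection has diameter at least $d_i/2$. Definition~\ref{defsteep}, applied with the integer $2/d_i$, gives $t_*\in J_i$ with $|\Pi\nabla h(I(t_*))|\gtrsim d_i^\tau$.

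Choose $J_{i+1}\subseteq J_i$ containing $t_*$, with $\diam I(J_{i+1})=d_{i+1}$. If $\Lambda(J_{i+1})$ were equal to $\Lambda$, then \eqref{cramer} would give
\[ |\Pi\nabla h(I(t_*))|\lesssim K^{n-1}(\delta+Kd_{i+1})\lesssim d_i^{\tau+1}, \]
which is false for small $\eps$. So $\Lambda(J_{i+1})\subsetneq\Lambda(J_i)$. The dimension thus drops $n+1$ times, which is absurd.

Finally, the case $\alpha=1$ follows from the case $\alpha=2$, since $|\cdot|_{2,\sqrt L}\leq|\cdot|_{1,L}$. The theorem holds with $b=\min\{b_0/6,\ a(n,1/2)/2k_0\}$.
\end{proof}

\appendix

\section{Two examples}

\begin{proof}[Proof of Proposition~\ref{sharp}]
(i) After permuting the coordinates, we may assume that $\partial_{I_1}h\neq0$ at some point of $B_{R/2}$. Choose a $C^2$ embedding $\gamma$ of $[-3,3]$ into a level set of $h$ in $B_{R/2}$, along which $\partial_{I_1}h\neq0$. For $|t|\leq3/\eps$ put
\[ I(t)=\gamma(\eps t),\qquad\theta(t)=\int_0^t\nabla h(I(t'))\,dt' . \]
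This is a compact embedded arc in $\mathcal D_R$, so the angles lift to $\R^n$ on a neighbourhood of it. Near the part $|t|\leq2/\eps$, define a function $t=t(\theta_1)$ by the equation $\theta_1=\theta_1(t)$. Its derivative is bounded uniformly in $\eps$. Set
\[ f(\theta,I)=-\eps\,\gamma'(\eps t)\cdot(\theta-\theta(t))\;\chi_1(\eps t)\;\chi_2\Big(\frac{\theta-\theta(t)}\rho,\frac{I-I(t)}\rho\Big). \]
Here $\chi_1$ and $\chi_2$ are smooth. The function $\chi_1$ is supported in $(-2,2)$ and equals $1$ near $[-1,1]$, and $\chi_2$ is compactly supported and equals $1$ near the origin. We take $\rho\leq1$ so small that $f$ extends by zero to $\mathcal D_R$.

On the support of $f$, the factor in front of the cut-offs is $\lesssim\eps\rho$ and its gradient is $\lesssim\eps$. The gradients of the cut-offs are $\lesssim1/\rho$. Hence $|f|_{C^1}\lesssim\eps$.

Since $\gamma'\cdot\nabla h(\gamma)=0$, we have $\partial_\theta f=-\eps\gamma'(\eps t)$ and $\partial_If=0$ on the part $|t|\leq1/\eps$ of the arc. This part is therefore a solution of $h+f$. Its actions go from $\gamma(0)$ to $\gamma(1)$ in time $1/\eps$. It remains to multiply $\eps$ by a constant.

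(ii) Write $I=(x,y)\in\R\times\R^{n-1}$ and $P=\sum_{i=0}^{n-1}p_i(y)x^i$. Then
\[ h+P=p_0(y)+\sum_{i=1}^{n-1}\big(y_i+p_i(y)\big)x^i . \]
For small $P$, the implicit function theorem gives $y^*$ near $0$ with $y_i^*+p_i(y^*)=0$ for $1\leq i\leq n-1$. So $\partial_x(h+P)$ vanishes on the line $y=y^*$. The solution starting from $\theta_1=0$ and $I=(0,y^*)$ keeps $\theta_1=0$, and its actions are $I(t)=(\eps t,y^*)$.
\end{proof}

\end{document}
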